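\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Gh}{\widehat{G}}

\title{Fault-Tolerant Distance Oracles Without Expander Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fault-tolerant distance oracle stores a graph $G$ so that, given any set $F$ of at most $f$ of its edges, it can estimate distances in $G-F$. Khanna, Konrad, and Putterman (2026) proved that $\Ot(n\sqrt f)$ bits suffice for a deterministic oracle with stretch $O(\log n\log\log n)$. Their proof recursively decomposes the graph into high-degree expanders and analyzes how these degrade under deletions.

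We give a short, self-contained proof that uses no such decomposition. We fix $5f$ vertex sets of size about $n/\sqrt f$ and peel off one ordinary spanner for each set. By pigeonhole, any two vertices that keep $\sqrt f$ neighbors can both reach a spanner that no failure has touched. The other vertices are handled by sparse recovery, as in the original proof.

The argument also gives better bounds. For every integer $k\ge1$ it yields stretch $18k-7$ with $O(n^{1+1/k}\sqrt f\log^2 n)$ bits, and hence stretch $O(\log n)$ with $\Ot(n\sqrt f)$ bits. The same bounds hold with deterministic polynomial-time preprocessing and queries.
\end{abstract}

\section{Introduction}

\subsection{Background}

A $t$-spanner of a graph is a subgraph in which no distance grows by more than a factor of $t$ \cite{PS89}. Every $n$-vertex graph has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges \cite{ADDJS93}. Chechik, Langberg, Peleg, and Roditty \cite{CLPR09} showed that $O(fn^{1+1/k})$ edges suffice to keep this guarantee after any $f$ edges fail, and later work sharpened the dependence on $f$ (see \cite{BDR22}). For $f<n$, however, no subgraph can avoid $\Omega(nf)$ edges in the worst case, since it must keep every edge at a vertex of degree at most $f$.

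This obstacle need not apply to a data structure that only reports distances.

\begin{definition}
An \textbf{$f$-fault-tolerant distance oracle with stretch $t$} for $G=(V,E)$ is a data structure that, given $F\subseteq E$ with $|F|\le f$ and $x,y\in V$, and with no other access to $G$, returns a value $\widehat{\dist}_{G-F}(x,y)$ satisfying
\[
\dist_{G-F}(x,y)\le\widehat{\dist}_{G-F}(x,y)\le t\cdot\dist_{G-F}(x,y).
\]
Its space is the number of bits that it stores.
\end{definition}

The main theorem of Khanna, Konrad, and Putterman \cite[Theorem 1.1]{KKP26} is that every graph has a deterministic oracle with stretch $O(\log n\log\log n)$ and space $\Ot(n\sqrt f)$. Their proof takes a decomposition into lopsided expanders that preserves minimum degree, and applies it over $O(\log n)$ levels. It then shows that each piece retains a large expanding core after $f$ deletions, and bounds the diameter of that core. This raises the following question.

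\begin{center}
\emph{Can the $\Ot(n\sqrt f)$ bound be obtained from ordinary spanners alone?}
\end{center}

We show that it can, keeping only the sparse recovery step of the original construction.

\subsection{Our Contributions}

\paragraph{A Short Proof, with Smaller Stretch}
We prove the following strengthening of the theorem of \cite{KKP26}.

\begin{theorem}[Deterministic oracles with stretch $O(k)$]\label{thm:main}
For every $n$-vertex graph $G$ and all integers $1\le f\le\binom n2$ and $k\ge1$, there is a deterministic $f$-fault-tolerant distance oracle that
\begin{enumerate}
\item occupies $O(n^{1+1/k}\sqrt f\log^2 n)$ bits, and
\item has stretch $18k-7$.
\end{enumerate}
In particular, $k=\lceil\log_2 n\rceil$ gives stretch $O(\log n)$ with $O(n\sqrt f\log^2 n)$ bits.
\end{theorem}

One stored string answers all queries correctly, so failures may be chosen adaptively. The case $f=0$ is covered by the oracle for $f=1$. The whole proof lies in Sections~\ref{sec:prelim}--\ref{sec:report}, which include proofs of the two textbook facts that it uses.

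\paragraph{Two Further Consequences}
The remaining sections are not needed for Theorem~\ref{thm:main}. They show that the same argument reaches two other results of \cite{KKP26}.

\begin{theorem}[Polynomial time]\label{thm:efficient}
The bounds of Theorem~\ref{thm:main} can be achieved with deterministic polynomial-time preprocessing and queries.
\end{theorem}

With $\Ot(n\sqrt f)$ bits, the polynomial-time oracle of \cite[Theorem 1.2]{KKP26} has stretch $O(\log^3 n)$, while ours has stretch $O(\log n)$.

\begin{theorem}[Stretch $7$]\label{thm:seven}
For every $n$-vertex graph and every integer $\sqrt n\le f\le\binom n2$, there is a deterministic $f$-fault-tolerant distance oracle with stretch $7$ that occupies $\Ot(n^{4/3}f^{1/3})$ bits.
\end{theorem}

The corresponding bound in \cite[Theorem 1.3]{KKP26} is $\Ot(n^{3/2}f^{1/3})$, for $n\le f\le n^{3/2}$. That oracle can be built in deterministic polynomial time, which we do not claim for Theorem~\ref{thm:seven}.

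\paragraph{Comparison with Prior Works}
We take two ideas from \cite{KKP26}. One is to recover the edges at low-degree vertices from a deterministic sketch. The other is to answer queries in an auxiliary supergraph of $G-F$. What we replace is the treatment of high-degree vertices, which is where all of their expander machinery is used.

The ingredients of the replacement are classical. Peeling edge-disjoint spanners so that one of them survives is due to Chechik et al.\ \cite{CLPR09}, and parallels the forest certificates of Nagamochi and Ibaraki \cite{NI92}. Reaching high-degree vertices through a small hitting set goes back at least to Aingworth, Chekuri, Indyk, and Motwani \cite{ACIM99}. Dinitz and Krauthgamer \cite{DK11} tolerate vertex failures by building spanners on many random induced subgraphs. Our family of hitting sets is a disperser \cite{Sip88}. To our knowledge, these ingredients have not previously been combined to go below $nf$ bits.

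The closest subsequent work is by Parter and Tzalik \cite{PT26}. For \emph{connectivity} queries they improve the space to $\Ot(nf^{2/5})$, using lossless-expander sketches and cut sparsifiers, and prove a lower bound of $\widetilde\Omega(nf^{1/4})$. They also obtain fast connectivity queries in $\Ot(n\sqrt f)$ bits by building on the expander pieces of \cite{KKP26}. For distances they obtain polylogarithmic stretch with $n^{1+o(1)}\sqrt f$ bits and query time $fn^{o(1)}$. Our query time is only polynomial.

\subsection{Technical Overview}

\paragraph{Making Each Spanner Smaller}
If we peel off more than $f$ edge-disjoint spanners, then one of them avoids $F$. This costs about $nf$ edges, because each spanner serves all $n$ vertices. We instead let the $i$th spanner serve only a random set $Z_i$ of about $n/d$ vertices, which lowers the cost to about $nf/d$.

A vertex that keeps $d$ neighbors after the failures has a surviving edge into most of the sets $Z_i$, so it can use most of the spanners. A vertex that keeps fewer can have all of its surviving edges recovered from a sketch of $O(d)$ words. The total cost is about $nf/d+nd$, which is smallest at $d=\sqrt f$.

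\paragraph{Using Stored Neighbors as Stand-Ins}
The oracle does not know \emph{which} neighbors of a high-degree vertex survive. It therefore stores $d$ arbitrary neighbors in advance and tests closeness on those. The edge to a stored neighbor may fail, but that does no harm. A stored neighbor and a surviving neighbor were at distance at most $2$ before the failures, so if both lie in $Z_i$, then the $i$th spanner joins them by a short path.

\subsection{Open Questions}
\begin{enumerate}
\item \textbf{Space for Polylogarithmic Stretch.} The optimal space lies between $\widetilde\Omega(nf^{1/4})$ \cite{PT26} and $\Ot(n\sqrt f)$. Can the upper bound be lowered for distances, as it was for connectivity?
\item \textbf{Streams.} We do not treat the streaming results of \cite{KKP26}. Can our construction be maintained in one pass within the same space?
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

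\subsection{Notation}
Graphs are simple, undirected, and (outside Section~\ref{sec:weighted}) unweighted. The input graph $G$ has vertex set $V=\{1,\dots,n\}$ with $n\ge2$, and we identify its subgraphs with their edge sets. We write $\Gamma_K(v)$ for the set of neighbors of $v$ in a graph $K$. Disconnected vertices are at distance $\infty$. The notation $\Ot$ hides factors polylogarithmic in $n$.

\subsection{Sparse Recovery}
We use the standard power-sum sketch (see, e.g., \cite{EG11}). Fix an integer $d\ge1$ and a prime $n<p\le2n$. For $W\subseteq V$, let
\[
\sigma(W)=\Big(|W|,\ \sum_{w\in W}w,\ \sum_{w\in W}w^2,\ \dots,\ \sum_{w\in W}w^d\Big)\in\F_p^{d+1}.
\]
This takes $O(d\log n)$ bits, and $\sigma(W\setminus\{w\})=\sigma(W)-\sigma(\{w\})$ for $w\in W$.

\begin{fact}\label{fact:recovery}
From $\sigma(W)$ one can compute $|W|$ and, if $|W|\le d$, the set $W$ itself.
\end{fact}
\begin{proof}
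The first coordinate gives $|W|$, because $|W|<p$. If $|W|\le d$, Newton's identities give the coefficients of $\prod_{w\in W}(X-w)$ from the power sums, dividing only by $1,\dots,|W|$. The roots of this polynomial are the elements of $W$.
\end{proof}

\subsection{Spanners}
We also use the classical spanner bound \cite{PS89,ADDJS93}, with the ball-growing proof usually attributed to Halperin and Zwick.

\begin{fact}\label{fact:spanner}
For every integer $k\ge1$, every graph on $s$ vertices has a $(2k-1)$-spanner with at most $s^{1+1/k}$ edges.
\end{fact}
\begin{proof}
While vertices remain, pick one, and let $B_r$ be the ball of radius $r$ around it in the remaining graph. Since $|B_0|=1$ and $|B_k|\le s$, some $0\le r<k$ has $|B_{r+1}|\le s^{1/k}|B_r|$. Keep a breadth-first tree of $B_{r+1}$ and delete the vertices of $B_r$. The ends of each deleted edge are within distance $2r+1\le2k-1$ in this tree, and we keep at most $s^{1/k}$ edges per deleted vertex.
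\end{proof}

\section{Hitting Sets and Their Spanners}\label{sec:hitting}

We need many small vertex sets such that every large neighborhood meets most of them. The sets do not depend on the graph.

\begin{definition}
Sets $Z_1,\dots,Z_M\subseteq V$ form an \textbf{$(f,d)$-hitting family} if $M\ge5f$ and every set of $d$ vertices is disjoint from $Z_i$ for fewer than $M/5$ indices $i$.
\end{definition}

\begin{lemma}\label{lem:hitting}
For every integer $1\le d\le\min(f,n)$, there is an $(f,d)$-hitting family of $M=5f$ sets, each of size at most $s=\lceil(n/d)\ln(64n)\rceil$.
\end{lemma}
\begin{proof}
Form each $Z_i$ from $s$ independent uniform samples of $V$. A fixed set of $d$ vertices is disjoint from $f$ specified sets $Z_i$ with probability $(1-d/n)^{sf}\le(64n)^{-f}$. There are at most $n^d2^{5f}\le(32n)^f$ ways to choose the $d$ vertices and the $f$ indices. So the construction fails with probability at most $2^{-f}<1$.
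\end{proof}

Short distances within one such set can be preserved at a cost that depends only on its size. From now on, let $t=3(2k-1)$.

\begin{lemma}\label{lem:terminal}
For every graph $K$ on $V$ and every $Z\subseteq V$, there is a subgraph $H\subseteq K$ with at most $3|Z|^{1+1/k}$ edges such that all $a,b\in Z$ with $\dist_K(a,b)\le3$ have $\dist_H(a,b)\le t$.
\end{lemma}
\begin{proof}
Form a graph on $Z$ by joining the pairs at distance at most $3$ in $K$. Take its spanner from Fact~\ref{fact:spanner}, and replace each spanner edge by a path of length at most $3$ in $K$.
\end{proof}

\section{Distance Oracles from Edge-Disjoint Spanners}\label{sec:oracle}

We now prove Theorem~\ref{thm:main}. Let $d=\lceil\sqrt f\rceil$, so that $d\le\min(f,n)$. Fix a family $Z_1,\dots,Z_M$ as in Lemma~\ref{lem:hitting}, say the lexicographically first one. No randomness is used from here on.

\subsection{Constructing the Data Structure}

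Algorithm~\ref{alg:build} peels off one spanner for each set $Z_i$ and keeps a short summary of each vertex in the graph that is left.

\begin{algorithm}[ht]
\caption{BuildOracle$(G)$}\label{alg:build}
$R\gets G$.\\
\For{$i=1,\dots,M$}{
Let $H_i\subseteq R$ be given by Lemma~\ref{lem:terminal} for the graph $R$ and the set $Z_i$.\\
$R\gets R-H_i$.
}
\For{$v\in V$}{
Let $S(v)$ be any $\min(d,|\Gamma_R(v)|)$ vertices of $\Gamma_R(v)$.\\
$\sigma_v\gets\sigma(\Gamma_R(v))$.
}
\Return{$(Z_i,H_i)_{i\le M}$ and $(S(v),\sigma_v)_{v\in V}$.}
\end{algorithm}

Below, $R$ denotes the final remainder, which is not stored. The graphs $H_1,\dots,H_M,R$ partition the edges of $G$. Since $R$ is contained in the graph from which $H_i$ was built,
\begin{equation}\label{eq:key}
a,b\in Z_i\ \text{ and }\ \dist_R(a,b)\le3\quad\Longrightarrow\quad\dist_{H_i}(a,b)\le t.
\end{equation}

\subsection{Bounding the Space}

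\begin{lemma}\label{lem:space}
The output of Algorithm~\ref{alg:build} occupies $O(n^{1+1/k}\sqrt f\log^2n)$ bits.
\end{lemma}
\begin{proof}
Both $M$ and $\sum_i|Z_i|\le5fs$ are $O(n\sqrt f\log n)$. The graphs $H_i$ have at most $3n^{1/k}\sum_i|Z_i|$ edges in total. The sets $S(v)$ and the sketches $\sigma_v$ have $O(nd)$ entries in total. Each vertex, edge, entry, or list length takes $O(\log n)$ bits.
\end{proof}

\subsection{Reporting Distances}\label{sec:report}

Fix a query $F\subseteq E$ with $|F|\le f$. The failed edges in $R$ are exactly those that lie in no $H_i$. By subtracting them, the oracle obtains $\sigma(\Gamma_{R-F}(v))$ for every $v$.

Call $v$ \emph{heavy} if $|\Gamma_{R-F}(v)|\ge d$, and \emph{light} otherwise. By Fact~\ref{fact:recovery}, the oracle can tell which vertices are light and can list their edges in $R-F$. Call two heavy vertices $u,v$ \emph{linked} if
\[
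\dist_{H_i}(a,b)\le t\qquad\text{for all }i,\text{ all }a\in S(u)\cap Z_i,\text{ and all }b\in S(v)\cap Z_i.
\]
This condition refers only to stored data. Algorithm~\ref{alg:query} uses it to build an auxiliary graph $\Gh$ on $V$.

\begin{algorithm}[ht]
\caption{Query$(F,x,y)$}\label{alg:query}
$\Gh\gets(H_1\cup\dots\cup H_M)-F$.\\
Compute $\sigma(\Gamma_{R-F}(v))$ for every $v\in V$.\\
Add to $\Gh$ every edge of $R-F$ that has a light endpoint.\\
Add to $\Gh$ an edge between every two linked heavy vertices.\\
\Return{$(3t+2)\cdot\dist_{\Gh}(x,y)$.}
\end{algorithm}

We show that $\Gh$ loses no surviving edge, and that each of its edges stands for a short surviving path.

\begin{claim}\label{clm:contains}
$G-F\subseteq\Gh$.
\end{claim}
\begin{proof}
The only edges not added explicitly are the edges $uv\in R-F$ with both ends heavy. For any $a\in S(u)\cap Z_i$ and $b\in S(v)\cap Z_i$, the walk $a,u,v,b$ lies in $R$, so $\dist_{H_i}(a,b)\le t$ by \eqref{eq:key}. Hence $u$ and $v$ are linked.
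\end{proof}

\begin{claim}\label{clm:short}
Every edge $uv$ of $\Gh$ has $\dist_{G-F}(u,v)\le3t+2$.
\end{claim}
\begin{proof}
We may assume that $u$ and $v$ are heavy and linked, since all other edges of $\Gh$ belong to $G-F$. Each of the four sets
\[
\Gamma_{R-F}(u),\qquad S(u),\qquad S(v),\qquad\Gamma_{R-F}(v)
\]
has at least $d$ vertices, so each is disjoint from fewer than $M/5$ of the sets $Z_i$. The graphs $H_i$ are edge-disjoint, so at most $f\le M/5$ of them contain a failed edge. Hence there is an index $i$ such that $H_i\subseteq G-F$ and $Z_i$ meets all four sets. Pick vertices $a',a,b,b'\in Z_i$ from the four sets, in the order listed.

The vertices $a'$ and $a$ are both neighbors of $u$ in $R$, so $\dist_{H_i}(a',a)\le t$ by \eqref{eq:key}. In the same way, $\dist_{H_i}(b,b')\le t$. Since $u$ and $v$ are linked, $\dist_{H_i}(a,b)\le t$. Finally, the edges $ua'$ and $b'v$ survive. Thus
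\[
u\to a'\rightsquigarrow a\rightsquigarrow b\rightsquigarrow b'\to v
\]
is a walk in $G-F$ of length at most $3t+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The space bound is Lemma~\ref{lem:space}. Applying Claim~\ref{clm:short} along a shortest path of $\Gh$, and then Claim~\ref{clm:contains}, gives
\[
\dist_{G-F}(x,y)\le(3t+2)\cdot\dist_{\Gh}(x,y)\le(3t+2)\cdot\dist_{G-F}(x,y).
\]
The middle term is the reported value, and $3t+2=18k-7$.
\end{proof}

\subsection{Efficient Construction}

Given the hitting family, both algorithms run in polynomial time. The random family of Lemma~\ref{lem:hitting} works with probability at least $1-2^{-f}$. To remove this randomness, we build the family from a code, which we find by conditional expectations in the spirit of Porat and Rothschild \cite{PR11}.

\begin{lemma}\label{lem:explicit}
For $d=\lceil\sqrt f\rceil$, an $(f,d)$-hitting family in which both $M$ and $\sum_i|Z_i|$ are $O(n\sqrt f\log n)$ can be computed in deterministic polynomial time.
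\end{lemma}
\begin{proof}
If $d<20$, take $5f$ copies of $V$. Otherwise, let $q=\lfloor d/20\rfloor\ge d/40$ and $L=200d\lceil\ln n\rceil$. We assign each vertex a word of length $L$ over $\{1,\dots,q\}$. Let $\alpha(u,v)$ be the number of positions where the words of $u$ and $v$ agree, and let $\Phi=\sum_{u<v}1.1^{\alpha(u,v)}$. For independent uniform words,
\[
\E[\Phi]\le n^2(1+0.1/q)^L\le e^{0.11L/q},
\]
where we used $L/q\ge200\ln n$. Fix the letters one at a time without increasing the conditional expectation of $\Phi$. This takes polynomial time, because the conditional expectation of each term is a product of $L$ factors from $\{1,\ 1.1,\ 1+0.1/q\}$. The resulting words satisfy
\[
\alpha(u,v)\le\frac{0.11}{\ln1.1}\cdot\frac Lq\le\frac{1.16L}{q}\qquad\text{for all }u\ne v.
\]

For each position and each letter, take the set of vertices whose word has that letter in that position. This gives $M=qL\ge5d^2\ge5f$ sets of total size $nL$, and $M\le nL=O(n\sqrt f\log n)$. For any set $A$ of $d$ vertices,
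\[
\sum_i|A\cap Z_i|=dL,\qquad\sum_i|A\cap Z_i|^2\le dL+\frac{1.16\,d^2L}{q}\le\frac{1.21\,d^2L}{q}.
\]
By Cauchy--Schwarz, $A$ meets at least $qL/1.21>4M/5$ of the sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:efficient}]
Use the family of Lemma~\ref{lem:explicit}. Claims~\ref{clm:contains} and~\ref{clm:short} hold for any $(f,d)$-hitting family, and Lemma~\ref{lem:space} uses only the bounds on $M$ and $\sum_i|Z_i|$.
\end{proof}

\subsection{Weighted Graphs}\label{sec:weighted}

The reduction to weight classes in \cite[Section 4.5]{KKP26} applies here too. Suppose that weights lie in $[1,W]$ and that each failed edge is reported with its weight. Build an unweighted oracle for each class $[2^j,2^{j+1})$. At query time, give the edges of the $j$th auxiliary graph length $2^{j+1}(18k-7)$, and report the distance in the union of these graphs. By Claim~\ref{clm:short}, no distance is underestimated. By Claim~\ref{clm:contains}, the stretch is at most $2(18k-7)$. The space grows by a factor of at most $1+\log_2W$.

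\section{Achieving Stretch $7$}

With more space, we can preserve short distances within each $Z_i$ exactly and dispense with the stand-ins.

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
Let $d=\lceil(nf)^{1/3}\rceil$, which is at most $\min(f,n)$ because $\sqrt n\le f\le n^2$. Take the family of Lemma~\ref{lem:hitting}, and change the oracle in three ways.
\begin{enumerate}
\item Let $H_i$ consist of one shortest path in the current remainder for each pair of vertices of $Z_i$ at distance at most $5$ in that remainder.
\item In place of the sets $S(v)$, store a $3$-spanner $T$ of the final remainder $R$, from Fact~\ref{fact:spanner}.
\item Call heavy vertices $u,v$ linked if $\dist_T(u,v)\le3$, and report $7\cdot\dist_{\Gh}(x,y)$.
\end{enumerate}
The space is $\Ot\big(f(n/d)^2+n^{3/2}+nd\big)=\Ot(n^{4/3}f^{1/3})$ bits.

Heavy vertices that are adjacent in $R$ are linked, so $G-F\subseteq\Gh$. Conversely, let $u$ and $v$ be linked. As in Claim~\ref{clm:short}, some index $i$ has $H_i\subseteq G-F$ and admits vertices $a'\in Z_i\cap\Gamma_{R-F}(u)$ and $b'\in Z_i\cap\Gamma_{R-F}(v)$. Since $T\subseteq R$, we have $\dist_R(a',b')\le5$, and so $\dist_{H_i}(a',b')\le5$. Hence $\dist_{G-F}(u,v)\le7$. The stretch bound follows as in the proof of Theorem~\ref{thm:main}.
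\end{proof}

\end{document}
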